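\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ee}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\er}{\mathbb R}
\newcommand{\oX}{\overline X}

\begin{document}
\title{A short proof of weak order one for the symmetrized Euler scheme\\ with diffusion coefficient $|x|^\alpha$, $\alpha\in[\frac12,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bossy and Diop proved that the symmetrized Euler scheme approximates $\Ee f(X_T)$ with order one when $X$ has diffusion coefficient $\sigma|x|^\alpha$. They gave separate proofs for $\alpha=1/2$ and for $1/2<\alpha<1$. We give one elementary proof for the whole range. The derivatives of the solution of the Kolmogorov PDE are read off from an ordinary differential equation, and the reflections of the scheme are controlled by a single Lyapunov function. The hypotheses are weaker than the original ones, and the error bound is uniform as the initial condition tends to zero.
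\end{abstract}

\section{Introduction}

Let $W$ be a real Brownian motion, let $x_0>0$ and $\sigma>0$, and let $X$ solve
\begin{equation}\label{sde}
X_t=x_0+\int_0^t b(X_s)\,ds+\sigma\int_0^t|X_s|^\alpha\,dW_s .
\end{equation}
Two hypotheses are in force throughout:
\begin{description}
\item[(H0)] \emph{$1/2\le\alpha<1$.}
\item[(H1)] \emph{$b:\er\to\er$ is Lipschitz and $b(0)>0$.}
\end{description}
By the Yamada--Watanabe and comparison theorems \cite[Chapter 5]{KS}, equation \eqref{sde} has a unique, non-exploding strong solution $X^x$ from each starting point $x$. These solutions form a Markov family, and $X^x\ge X^y$ almost surely when $x\ge y$. Beyond elementary stochastic calculus, these are the only facts used without proof.

Equation \eqref{sde} includes the Cox--Ingersoll--Ross (CIR) model of interest rates \cite{CIR}, where $\alpha=1/2$ and $b$ is affine. In such models the approximation should stay nonnegative. The symmetrized scheme achieves this by taking an absolute value after each Euler step.

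In \cite{BD}, Bossy and Diop show that this scheme has weak order one, provided that $b(0)>\sigma^2$ when $\alpha=1/2$. They bound four derivatives of $x\mapsto\Ee f(X^x_t)$ by differentiating the flow. This requires exponential inverse moments and, for $\alpha=1/2$, three successive changes of measure. Near the origin, they estimate the local time of the scheme when $\alpha=1/2$, and its hitting probabilities and inverse moments when $\alpha>1/2$. For the CIR process, as part of the log-Heston model, Mickel and Neuenkirch \cite{MN} obtain order one for $C^6$ test functions when $2b(0)>\sigma^2$, and lower orders otherwise. They refine the local time method and use a regularity theorem of Briani, Caramellino and Terenzi \cite{BCT}. Other schemes for the CIR process are analyzed by Alfonsi \cite{A} and, using his regularity estimates, by Pavlis and \c{C}etin \cite{PC}.

Section \ref{sec:scheme} defines the scheme and states Theorem \ref{main}, which contains both convergence theorems of \cite{BD}. Section \ref{sec:proof} proves it. As in the method of Talay and Tubaro \cite{TT}, the error is a sum of one-step errors for the functions $u=P_tf$. Here $(P_t)$ is the semigroup of $X$, with generator $L$:
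\[
P_t\varphi(x)=\Ee\varphi(X^x_t),\qquad L\varphi=a\varphi''+b\varphi',\qquad a(x)=\tfrac12\sigma^2x^{2\alpha}.
\]
Two observations shorten the argument.

The first is that the one-step error only needs bounds on $u'$, $u''$, $au'''$ and $a^2u^{(4)}$. These follow from the identities $Lu=P_tLf$ and $L^2u=P_tL^2f$, viewed as ordinary differential equations in $x$. Deducing the regularity of a degenerate one-dimensional semigroup from such equations is a classical idea; see Brezis, Rosenkrantz and Singer \cite{BRS} and Ethier \cite{E}. The weights $a$ and $a^2$ let us treat all $\alpha$ together. Without them, preservation of three derivatives can fail when $a$ is not smooth at the boundary, as Okada \cite{O} shows on a bounded interval.

The second is that, with time step $h$, reflections matter only within distance $O(h)$ of the origin, where each costs $O(h)$. It is therefore enough to bound the expected \emph{total} number of steps spent there, and no estimate at a fixed time is needed. The test function $(x+ch)^{-p}$ gives this bound. Such test functions are familiar from the transience criteria that go back to Lamperti \cite{L}, and unshifted negative powers appear in \cite[Section 4]{BD}.

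\section{The symmetrized Euler scheme}\label{sec:scheme}

Fix $T>0$. For an integer $N\ge1$, put $h=T/N$, $t_k=kh$, and
\begin{equation}\label{scheme}
\oX_0=x_0,\qquad
\oX_{t_{k+1}}=\left|\oX_{t_k}+b(\oX_{t_k})h+\sigma\oX_{t_k}^\alpha(W_{t_{k+1}}-W_{t_k})\right|.
\end{equation}
A nondegenerate Gaussian law has no atom, so this is a Markov chain on $(0,\infty)$. With $G$ a standard normal variable, its transition operator is
\[
Q\varphi(x)=\Ee\varphi(|x+D|),\qquad D=b(x)h+\sqrt{2a(x)h}\,G .
\]

The constants $C$ and $m$ may change at each occurrence. They may depend on $\alpha,\sigma,b,T$ and on the test function or moment order under discussion, but never on $x$, $x_0$, $N$ or $t\in[0,T]$. We write
\[
A\lesssim B\qquad\text{for}\qquad A\le C(1+x)^mB ,
\]
and often omit the argument $x>0$. Since $|b|\le C(1+x)$ and $a\le Cx(1+x)$, the $L^j$ norms of $D$ satisfy
\begin{equation}\label{D}
\|D\|_j\le C\big((1+x)h+\sqrt{ah}\,\big)\le C(1+x)\sqrt{h(x+h)} .
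\end{equation}

\begin{lemma}\label{moments}
For every $n\ge1$,
\[
\sup_{t\le T}\Ee(1+|X_t|)^n+\max_{k\le N}\Ee(1+\oX_{t_k})^n\le C(1+x_0)^n .
\]
\end{lemma}

\begin{proof}
By Jensen's inequality we may take $n$ to be an even integer. The drift of $X_t^n$ is at most $C(1+X_t^n)$, so localization and Gronwall's lemma bound the first term. The first inequality in \eqref{D} gives $\Ee|D|^j\le Ch(1+x)^j$ for $j\ge2$, and $\Ee D=bh$. By the binomial formula, $1+\Ee(x+D)^n\le(1+Ch)(1+x^n)$. Iterating this bounds the second term.
\end{proof}

\subsection{Main result}

The rate of convergence requires two more hypotheses.
\begin{description}
\item[(H2)] \emph{$b$ is of class $C^2$, and $b''$ is bounded.}
\item[(H3)] \emph{If $\alpha=1/2$, then $2b(0)>\sigma^2$.}
\end{description}
As $x\to0$, the ratio $a(x)/x$ tends to $\sigma^2/2$ if $\alpha=1/2$ and to $0$ otherwise. Under (H3) we can thus fix $p,\delta,r\in(0,1]$ such that
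\begin{equation}\label{inward}
b(x)\ge(1+p)\frac{a(x)}{x}+2\delta\qquad\text{for }0<x\le r .
\end{equation}
This is the only place where the two cases are distinguished.

\begin{theorem}\label{main}
Assume {\rm(H0)--(H3)}, and let $f$ be a bounded $C^4$ function whose first four derivatives are bounded. There are constants $C$ and $m$, depending only on $\alpha,\sigma,b,f,T$, such that for all $x_0>0$ and all $N\ge1$,
\[
\left|\Ee f(X_T)-\Ee f(\oX_T)\right|\le C(1+x_0)^m\,h .
\]
\end{theorem}

\begin{remark}
Theorems 2.3 and 2.5 of \cite{BD} bound the same error by $C(h+(h/x_0)^{b(0)/\sigma^2})$ for $\alpha=1/2$, and by $C(1+x_0^{-q(\alpha)})h$ for $\alpha>1/2$, with $C$ allowed to depend on $x_0$. They assume four bounded derivatives of $b$, a small time step, and $b(0)>\sigma^2$ when $\alpha=1/2$. Both therefore follow from Theorem \ref{main}, which also shows that the terms singular at $x_0=0$ can be dropped.
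\end{remark}

\section{The case of processes with $1/2\le\alpha<1$}\label{sec:proof}

From now on the hypotheses of Theorem \ref{main} hold.

\subsection{Preliminary results}

\subsubsection{On the exact process}

Call $\varphi\in C^2(0,\infty)$ \emph{admissible} if $|\varphi'|\le C(1+x^2)$ and $|L\varphi|\lesssim1$. The functions $f$ and $\psi(x)=x+x^3/3$ are admissible. For $\varphi\in C^4(0,\infty)$ we have
\begin{align}
(L\varphi)'&=a\varphi'''+(a'+b)\varphi''+b'\varphi',\label{d1}\\
(L\varphi)''&=a\varphi^{(4)}+(2a'+b)\varphi'''+(a''+2b')\varphi''+b''\varphi'.\label{d2}
\end{align}
Although $a''$ may be unbounded at the origin, $aa''$ is a multiple of $x^{4\alpha-2}$. So (H0) gives
\begin{equation}\label{coef}
0\le a'\le C(1+x),\qquad a|a''|\lesssim1 .
\end{equation}
Taking $\varphi=f$, we find $|(Lf)'|\le C(1+x^2)$ and $a|(Lf)''|\lesssim1$. Hence \emph{$Lf$ is admissible too}.

\begin{lemma}\label{exact}
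For $x>0$, the process $X^x$ almost surely stays in $(0,\infty)$, and $x\mapsto X^x_t$ is continuous in $L^1$. For admissible $\varphi$, $t\in[0,T]$ and $x,y>0$,
\begin{gather}
P_t\varphi=\varphi+\int_0^tP_sL\varphi\,ds,\label{dynkin}\\
|P_t\varphi(x)-P_t\varphi(y)|\le C|\psi(x)-\psi(y)|.\label{lip}
\end{gather}
\end{lemma}

\begin{proof}
Let $U(x)=x^{-p}+x$. By \eqref{inward},
\[
LU=px^{-1-p}\big((1+p)a/x-b\big)+b\le CU\qquad\text{on }(0,\infty).
\]
If $\tau_n$ is the exit time from $(1/n,n)$, It\^o's formula gives $n^p\,\Pp(\tau_n\le t)\le\Ee U(X^x_{t\wedge\tau_n})\le e^{Ct}U(x)$. Thus $X^x$ stays in $(0,\infty)$, and we may apply It\^o's formula to $\varphi(X^x)$. The stochastic integral is a martingale by Lemma \ref{moments}, which proves \eqref{dynkin}.

Let $x\ge y$. By the comparison theorem,
\[
d(t):=\Ee|\psi(X^x_t)-\psi(X^y_t)|=P_t\psi(x)-P_t\psi(y).
\]
Any $C^1$ function $\chi$ with $|\chi'|\le C(1+x^2)=C\psi'$ satisfies $|P_t\chi(x)-P_t\chi(y)|\le Cd(t)$. This applies to $\chi=L\psi=2xa+(1+x^2)b$, so \eqref{dynkin} gives $d(t)\le d(0)+C\int_0^td(s)\,ds$. By Gronwall's lemma, $d(t)\le Cd(0)$. Taking $\chi=\varphi$ yields \eqref{lip}, and the continuity follows from $\Ee|X^x_t-X^y_t|\le d(t)$.
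\end{proof}

\subsubsection{On the associated Kolmogorov PDE}

\begin{proposition}\label{pde}
For $t\in[0,T]$, the function $u=P_tf$ belongs to $C^4(0,\infty)$ and satisfies
\begin{gather}
|u'|+|u''|+a|u'''|+a^2|u^{(4)}|\lesssim1,\label{space}\\
|P_hu-u-hLu|\lesssim h^2.\label{time}
\end{gather}
\end{proposition}

We use the backward equation in the following classical form. Its short proof is given in Appendix \ref{app}.

\begin{lemma}\label{commute}
If $\varphi$ is admissible, then $P_t\varphi\in C^2(0,\infty)$ and $LP_t\varphi=P_tL\varphi$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{pde}]
Apply Lemma \ref{commute} to $f$ and to $Lf$. It shows that $u$ and $g:=Lu=P_tLf$ are $C^2$, and that $Lg=P_tL^2f$. The equation $u''=(g-bu')/a$ then shows that $u$ is $C^3$, and hence $C^4$. Lemma \ref{moments} gives $|Lu|+|Lg|\lesssim1$, and \eqref{lip} gives $|u'|+|g'|\lesssim1$. By the definition of $L$,
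\begin{equation}\label{first}
|u'|+|g'|+a|u''|+a|g''|\lesssim1 .
\end{equation}

We next remove the factor $a$ in front of $u''$. This is only needed on $(0,r]$. On that interval $w=au''$ is bounded by \eqref{first}, and differentiating $g=w+bu'$ gives
\[
w'+\frac ba\,w=F,\qquad F:=g'-b'u'.
\]
Since $F$ is bounded and $b\ge2\delta$ on $(0,r]$, there is a constant $M$, independent of $t$, with $|F|\le Mb$ there. Put $\mu(x)=\exp(-\int_x^rb/a)$. Then $\mu(0+)=0$, because $2\alpha\ge1$. For either sign, the function $\mu\,(\pm w-Ma)$ tends to $0$ at the origin, and its derivative is
\[
\mu\,(\pm F-Mb-Ma')\le0 .
\]
So this function is nonpositive, which means that $|u''|\le M$ on $(0,r]$.

Thus $|u''|\lesssim1$. In view of \eqref{coef} and \eqref{first}, identity \eqref{d1} with $\varphi=u$ gives $a|u'''|\lesssim1$. Identity \eqref{d2}, multiplied by $a$, then gives $a^2|u^{(4)}|\lesssim1$. This proves \eqref{space}.

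Finally, \eqref{dynkin} for $f$ and $Lf$ gives $P_hf-f-hLf=\int_0^h(h-s)P_sL^2f\,ds$. Applying $P_t$ and Lemma \ref{moments}, we get \eqref{time}.
\end{proof}

\subsubsection{On the approximation process}

We measure closeness to the origin, on the scale of one time step, by
\[
\theta(x)=\frac{h}{x+h}\in(0,1].
\]
The first statement below bounds the error of one step in terms of $\theta$. The second sums this bound along the scheme.

\begin{lemma}\label{step}
For $t\in[0,T]$ and $u=P_tf$,
\[
|Qu-P_hu|(x)\le C(1+x)^mh^2+Ch\,\theta(x)^2 .
\]
\end{lemma}

\begin{proposition}\label{visits}
We have $\displaystyle\sum_{k=0}^{N-1}\Ee\,\theta(\oX_{t_k})^2\le C(1+x_0)^4$.
\end{proposition}

\begin{proof}[Proof of Lemma \ref{step}]
Fix $x>0$ and extend $u$ to $0$ by continuity. For $z\in\er$, let
\[
R(z)=u(|x+z|)-u(x)-u'(x)z-\tfrac12u''(x)z^2,\qquad \ell(z)=\max(-x-z,0).
\]
Since $\Ee D=bh$ and $\Ee D^2=2ah+b^2h^2$,
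\begin{equation}\label{expand}
Qu-u-hLu=\Ee R(D)+\tfrac12u''b^2h^2 .
\end{equation}
We claim that, uniformly in $z$ and with $a=a(x)$,
\begin{align}
|R(z)|&\lesssim\ell(z)+(1+|z|)^mz^2,\label{R2}\\
\left|R(z)-\tfrac16u'''(x)z^3\right|&\lesssim\ell(z)+(1+|z|)^mz^4/a^2.\label{R4}
\end{align}
The increment $|x+z|-x$ equals $z+2\ell(z)$ and has modulus at most $|z|$. So Taylor's formula and the bounds on $u'$ and $u''$ give \eqref{R2}. If $|z|\le x/2$, then \eqref{R4} follows from Taylor's formula and \eqref{space}, since $a(\xi)\ge a(x)/4$ for $\xi\ge x/2$. If $|z|>x/2$, then $a\lesssim x<2|z|$, whence $z^2+|z|^3/a\lesssim z^4/a^2$. In that case \eqref{R4} follows from \eqref{R2} and $|u'''|\lesssim1/a$.

We now put $z=D$ and take expectations, absorbing the factor $(1+|D|)^m$ by the Cauchy--Schwarz inequality. If $a\le h$, then $\|D\|_j\lesssim h$ by \eqref{D}, and we use \eqref{R2}. If $a>h$, then $\|D\|_j\lesssim\sqrt{ah}$ and $|\Ee D^3|=|6abh^2+b^3h^3|\lesssim ah^2$, and we use \eqref{R4}. In both cases,
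\[
|\Ee R(D)|\lesssim h^2+\Ee\,\ell(D).
\]
Next, $\ell(z)\le|z|$, and $\ell(z)=0$ unless $|z|>x$. So \eqref{D} gives
\[
\Ee\,\ell(D)\le\Ee|D|\lesssim h\quad\text{if }x\le h,\qquad
\Ee\,\ell(D)\le\frac{\Ee D^6}{x^5}\lesssim\frac{h^3}{x^2}\quad\text{if }x>h .
\]
Hence $\Ee\,\ell(D)\lesssim h\theta^2$. With \eqref{time} and \eqref{expand}, we obtain $|Qu-P_hu|\lesssim h^2+h\theta^2$. This is the stated bound, because $(1+x)^m\le2^m$ for $x\le1$, while $h\theta^2\le h\theta\le h^2$ for $x>1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{visits}]
For all $s>-1$,
\begin{equation}\label{power}
(1+s)^{-p}\le1-ps+\frac{p(1+p)}2s^2+16|s|^3+\frac{16s^4}{1+s}.
\end{equation}
For $s\ge-1/2$ this follows from Taylor's formula. For $s<-1/2$, the last term alone exceeds the left side and the other terms are positive.

Let $V(x)=(x+ch)^{-p}$, where $c\ge1$ is to be chosen. Put $y=x+ch$ and $S=(|x+D|-x)/y$. Then $QV(x)=y^{-p}\,\Ee(1+S)^{-p}$, and
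\[
S\ge D/y,\qquad |S|\le|D|/y,\qquad 1+S\ge ch/y .
\]
By \eqref{D}, $\Ee|S|^j\le C(1+x)^j(h/y)^{j/2}$, and $h/y\le1/c$. Inserting $s=S$ in \eqref{power}, we get
\begin{align*}
y^p(QV-V)&\le-\frac{pbh}{y}+p(1+p)\frac{ah}{y^2}+\frac{b^2h^2}{y^2}
+C(1+x)^3\Big(\frac hy\Big)^{3/2}+C(1+x)^4\frac{h}{cy}\\
&\le\frac{ph}{y}\left[(1+p)\frac ax-b+\frac{C_0(1+x)^4}{\sqrt c}\right],
\end{align*}
where $C$ and $C_0$ do not depend on $c$. Fix $c\ge1$ with $16C_0/\sqrt c\le\delta$. For $x\le r$, the bracket is at most $-\delta$ by \eqref{inward}. For $x>r$, it is at most $-\delta+C(1+x)^4$, and $y>r$. Therefore, for all $x>0$,
\[
p\delta h\,(x+ch)^{-1-p}\le V(x)-QV(x)+Ch(1+x)^4 .
\]
Evaluate this at $\oX_{t_k}$, take expectations and sum over $k$. The terms in $V$ telescope, and $0\le V\le h^{-p}$. With Lemma \ref{moments},
\[
p\delta h\sum_{k=0}^{N-1}\Ee(\oX_{t_k}+ch)^{-1-p}\le h^{-p}+C(1+x_0)^4 .
\]
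To conclude, multiply by $h^p\le T^p$ and use $\theta(x)^2\le\theta(x)^{1+p}\le\big(ch/(x+ch)\big)^{1+p}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $u_k=P_{T-t_k}f$. Then $u_N=f$, $u_0(x_0)=\Ee f(X_T)$ and $u_k=P_hu_{k+1}$. By the Markov property of the scheme,
\[
\Ee f(\oX_T)-\Ee f(X_T)
=\sum_{k=0}^{N-1}\Ee\left[u_{k+1}(\oX_{t_{k+1}})-u_k(\oX_{t_k})\right]
=\sum_{k=0}^{N-1}\Ee\left[(Qu_{k+1}-P_hu_{k+1})(\oX_{t_k})\right].
\]
Take $m\ge4$ in Lemma \ref{step}. The modulus of the last sum is then at most
\[
Ch^2\sum_{k=0}^{N-1}\Ee(1+\oX_{t_k})^m+Ch\sum_{k=0}^{N-1}\Ee\,\theta(\oX_{t_k})^2\le C(1+x_0)^mh,
\]
by Lemma \ref{moments} and Proposition \ref{visits}. \qed

\appendix
\section{Proof of Lemma \ref{commute}}\label{app}

We follow the classical exit time argument for one-dimensional diffusions (see Dynkin \cite{Dy}). As $T$ is arbitrary, Lemmas \ref{moments} and \ref{exact} hold on every bounded time interval.

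Put $v=P_t\varphi$ and $g=P_tL\varphi$. The functions $\varphi$ and $L\varphi$ are continuous on $(0,\infty)$ and bounded by a polynomial. Hence so are $v$ and $g$: Lemma \ref{exact} gives continuity of $x\mapsto X_t^x\in(0,\infty)$ in probability, and Lemma \ref{moments} gives uniform integrability. By \eqref{dynkin},
\[
P_sv-v=P_t(P_s\varphi-\varphi)=\int_0^sP_\rho g\,d\rho .
\]
By the Markov property, $v(X^x_s)-\int_0^sg(X^x_\rho)\,d\rho$ is therefore a continuous martingale.

Let $I\subset(0,\infty)$ be a compact interval. There is a function $\tilde v\in C^2(I)$ with $L\tilde v=g$ that agrees with $v$ at both endpoints. Indeed, the equation is linear of first order in $\tilde v'$, and the endpoint values can be adjusted by adding a constant and a multiple of a strictly increasing homogeneous solution, namely a primitive of $\exp(-\int b/a)$. For $x\in I$, the exit time $\tau$ of $X^x$ from the interior of $I$ has finite mean, by It\^o's formula applied to a solution of $L\chi=-1$ on $I$. Applying It\^o's formula to $\tilde v$, we see that $(v-\tilde v)(X^x_{s\wedge\tau})$ is a bounded martingale. It vanishes for $s\ge\tau$, so $v(x)=\tilde v(x)$. Thus $v$ is $C^2$ on $I$, and $Lv=g$ there. \qed

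\end{document}
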